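\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Q}{Q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Spec}{\textnormal{\textsc{Spectrum}}}
\newcommand{\Class}{\textnormal{\textsc{Class}}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}
\setlist{topsep=2pt,itemsep=0pt,parsep=0pt}

\title{On the Communication Complexity of Spectral Problems:\\ Everything but the Trace Is Hard}
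\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much players must communicate to learn anything about the eigenvalues of an $n\times n$ matrix over $\F_q$ that is split among them. The trace costs $O(\log q)$ bits per player. We show that it is the only exception: \emph{every} property of the characteristic polynomial that is not determined by the trace requires $\Omega(n^2\log q)$ qubits between two players, and $\Omega(sn^2\log q)$ bits among $s$ players in the message passing model. These bounds are optimal. They hold over every finite field and under any promise on the characteristic polynomial. The two-player bound also applies to multi-pass streams of rows. If the matrix is the product of the players' invertible matrices rather than their sum, the same dichotomy holds with the determinant in place of the trace.

We also prove a lower bound for distinguishing two arbitrary similarity classes, which is tight whenever their minimal polynomials differ. It implies that Wiedemann's method for linear systems is optimal in communication on every class of invertible matrices whose minimal polynomial has degree above an absolute constant. The known quadratic bounds for rank and determinant are special cases of our theorems.
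\end{abstract}

\section{Introduction}\label{sec:intro}

{\bf Communication complexity} \cite{Yao79} measures how much players who hold different parts of an input must say to one another to compute a function of the whole. We write $\R(f)$ for the least cost of a two-player public-coin protocol for $f$ with error $1/3$. We write $\Q^*(f)$ for its quantum counterpart with prior entanglement, so that $\Q^*(f)\le\R(f)$. For $s$ players who exchange private messages, the randomized cost is denoted by $\R^s(f)$. Lower bounds on these quantities are the main source of lower bounds for distributed and streaming algorithms.

{\bf Linear algebra} over finite fields is well understood in this model as long as the question concerns rank. Sun and Wang \cite{SW12} showed that testing singularity requires $\Omega(n^2\log q)$ qubits for prime $q$. Li, Sun, Wang and Woodruff \cite{LSWW14} proved this under the promise that the rank is $n$ or $n-1$, derived bounds for inverses and linear systems, and extended them to $s$ players. Sherstov and Storozhenko \cite{SS24} settled every pair of ranks and every pair of determinants.

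Those problems are unchanged by independent row and column operations. Most questions about a linear operator are not of this kind. Whether it has an eigenvalue, is nilpotent, or has a given Jordan form is invariant only under similarity, and there are at least $q^n$ similarity classes where there were $n+1$ ranks. Some such questions are cheap: the players can add up their traces, or test $z^2=I$ on a random vector. Our aim is to find out which are expensive by an argument that covers all of them at once.

\paragraph{Our Results:} We begin with two players and then pass to many. All constants are absolute. In particular they do not depend on $q$.

\medskip\noindent{\it Two-Player Lower Bounds:} The input describes a matrix $z\in M_n(\F_q)$ with characteristic polynomial $\chi_z$.
\begin{itemize}
\item Problem $\Spec_\phi$: For a fixed, possibly partial, Boolean function $\phi$ on monic polynomials of degree $n$, compute $\phi(\chi_z)$.
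\item Problem $\Class_{A,B}$: Given that $z$ is similar to one of two fixed non-similar matrices $A$ and $B$, decide which.
\item Problem $\Solve_{A,b}$: Given that $z$ is similar to a fixed invertible matrix $A$, output $z^{-1}b$ for a fixed vector $b\ne0$.
\end{itemize}
Unless we say otherwise, we use the \emph{additive model}, in which Alice holds $x$, Bob holds $y$, and $z=x+y$. In the \emph{concatenation model} Alice holds the top $\lfloor n/3\rfloor$ rows of $z$ and Bob holds the rest. In the \emph{product model} $x$ and $y$ are invertible and $z=xy$. For a protocol and a matrix $M$, let $\acc(M)$ be the probability of accepting a uniformly random input pair for which $z$ is similar to $M$. A matrix is \emph{cyclic} if its minimal polynomial has degree $n$.

\begin{theorem}\label{thm:main}
There is an $\epsilon>0$ such that the following holds for all sufficiently large $n$ and all $q$. Let $A,B\in M_n(\F_q)$ be cyclic with $\tr A=\tr B$. In the additive and concatenation models, every quantum protocol of cost at most $\epsilon n^2\log q$ satisfies
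\[ |\acc(A)-\acc(B)|\le q^{-\epsilon n}. \]
In the product model the same conclusion holds for invertible cyclic $A,B$ with $\det A=\det B$.
\end{theorem}

Every monic polynomial is the characteristic polynomial of a cyclic matrix, and Alice can always send her whole input. So Theorem~\ref{thm:main} classifies all spectral problems.

\begin{corollary}\label{cor:dichotomy}
Let $n$ be sufficiently large. In the additive and concatenation models, exactly one of the following holds for each $\phi$.
\begin{enumerate}
\item Wherever it is defined, $\phi(\chi_z)$ is determined by $\tr z$, and $O(\log q)$ bits suffice.
\item Both $\Q^*(\Spec_\phi)$ and $\R(\Spec_\phi)$ are $\Theta(n^2\log q)$.
\end{enumerate}
In the product model the same is true with $\det z$ in place of $\tr z$.
\end{corollary}

For example, nilpotency, triangularizability, having an eigenvalue in $\F_q$, and irreducibility of $\chi_z$ all have maximal complexity in the first two models. They remain so under the promise that $\chi_z$ is either $t^n$ or one fixed irreducible polynomial of trace zero. Distinguishing two prescribed values of any coefficient of $\chi_z$ below the trace is equally hard.

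For matrices that are not cyclic there are two more cheap tests, and we show that in a wide range there are no others. Let $d(M)$ be the degree of the minimal polynomial of $M$, and put
\begin{align*}
d&=\min\{d(A),d(B)\},\\
\rho&=\min\bigl\{\min(\rk(A-\lambda I),\rk(B-\lambda I)) : \lambda\in\F_q,\ \rk(A-\lambda I)\ne\rk(B-\lambda I)\bigr\},\\
h(A,B)&=\min\{nd,\rho^2\},
\end{align*}
where $\rho=\infty$ if there is no such $\lambda$. The term $nd$ is the cost of applying a minimal polynomial to a random vector. The term $\rho^2$ is the cost of a random sketch of $z-\lambda I$. If the traces differ, $\Class_{A,B}$ is an equality test and costs $O(1)$ bits.

\begin{theorem}\label{thm:class}
Suppose that $\tr A=\tr B$ and that $h(A,B)$ exceeds a sufficiently large constant. Then
\[ \Q^*(\Class_{A,B})=\Omega(h(A,B)\log q). \]
If the minimal polynomials of $A$ and $B$ differ, or if $d=\Omega(n)$, then $\R(\Class_{A,B})=O(h(A,B)\log q)$.
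\end{theorem}

We always have $\rho\ge d-1$. Hence, for any fixed $\delta>0$, a similarity-invariant property of complexity $o(n^2\log q)$ is a function of the trace on all matrices with $d(z)\ge\delta n$. One case is not settled: if $A$ and $B$ have the same minimal polynomial and its degree is $o(n)$, our lower bound holds but we do not determine the exact complexity.

Wiedemann's method \cite{Wie86} finds $z^{-1}b$ from $b,zb,\dots,z^{d(z)-1}b$. No protocol does better, even if it is quantum and designed for one known similarity class.

\begin{theorem}\label{thm:solve}
If $A$ is invertible and $d(A)$ exceeds a sufficiently large constant, then $\Q^*(\Solve_{A,b})$ and $\R(\Solve_{A,b})$ are $\Theta(n\,d(A)\log q)$.
\end{theorem}

The proofs have two steps. We regard matrices as $\F_q[t]$-modules. First we show that for a cheap protocol, $\acc(M)$ is close to a linear combination of the numbers of homomorphisms from small modules $N$ into $M$. Then we show that a bounded combination of this kind is nearly constant on matrices whose minimal polynomial has large degree. The reason is that we can trade a large cyclic summand of $M$ for many copies of one simple factor of $N$. This inflates the number of homomorphisms, so the coefficient of $N$ must be tiny. The main task is to exclude cancellation among the exponentially many $N$, and we do this by M\"obius inversion.

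\medskip\noindent{\it $s$-Player Lower Bounds:} Player $i$ now holds $x_i$, and $z$ is $x_1+\dots+x_s$ or $x_1\cdots x_s$. As in \cite{LSWW14}, the players talk only to a coordinator, who announces the answer.

\begin{theorem}\label{thm:multi}
In the additive and product models, $\R^s(\Spec_\phi)$ is $O(s\log q)$ in the first case of Corollary~\ref{cor:dichotomy} and $\Theta(sn^2\log q)$ in the second. The upper and lower bounds of Theorems~\ref{thm:class} and~\ref{thm:solve} hold for $\R^s$ after multiplication by $s$.
\end{theorem}

\paragraph{Related Work:}
Chu and Schnitger \cite{CS95} proved the deterministic bound for singularity over finite fields. Clarkson and Woodruff \cite{CW09} gave a sketch for rank and a one-way lower bound. The closest works to ours are \cite{SW12,LSWW14,SS24}. The last of these proves that distinguishing rank $r$ from any larger rank costs $\Theta(1+r^2\log q)$, and that distinguishing two determinants costs $\Theta(n^2\log q)$, even with exponentially small advantage. It also treats subspace problems, which we do not. The companion matrices of $t^n-\alpha$ and $t^n-\beta$ in Theorem~\ref{thm:main} recover the bounds for the determinant and for rank $n$ versus $n-1$. Theorem~\ref{thm:class} recovers the bounded-error bound $\Omega(r^2\log q)$ for large $r$. Wang \cite{Wan26} studies singularity over the integers. We know of no earlier quadratic bound for two-way randomized protocols for nilpotency or irreducibility, and of no earlier classification of spectral problems.

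Instead of building a dual witness for each problem as in \cite{SW12,LSWW14,SS24}, we follow the plan of Razborov's classification of symmetric predicates \cite{Raz03}: symmetrize the protocol, truncate to low degree, and use boundedness. Univariate polynomials bounded on a geometric progression appear in the query lower bounds of \cite{KNP05,CHL21}. Our low-degree functions are the $q$-character polynomials of Gadish \cite{Gad18}, written in the basis of homomorphism counts as in \cite{HP20}. Inverting such counts goes back to Lov\'asz \cite{Lov67}. The new points are the quantitative Lemmas~\ref{lem:coeff} and~\ref{lem:flat} and their use against protocols. For the concatenation and product models we use the eigenvalue multiplicity argument familiar from quasirandom groups \cite{Gow08}, and the character degree bounds of \cite{GLT20}. The passage to $s$ players is the symmetrization of Phillips, Verbin and Zhang \cite{PVZ12}, as applied in \cite{LSWW14,SS24}.

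\paragraph{Paper Organization:}
Section~\ref{sec:multi} reduces many players to two, and Section~\ref{sec:flat} develops the general method. Section~\ref{sec:spec} proves Theorem~\ref{thm:main}, and Section~\ref{sec:class} proves Theorems~\ref{thm:class}--\ref{thm:multi}. The appendices contain the proof of a character sum estimate and the streaming bounds.

\section{Preliminaries}\label{sec:prelim}

{\bf Communication Complexity:} A protocol of cost $c$ is defined, and has cost at most $c$, also on inputs that violate the promise. We use only the following property of it.

\begin{fact}[{\cite[Lemma 12]{LS09}}]\label{fact:factor}
Let $p(x,y)$ be the acceptance probability of a quantum protocol of cost $c$ with prior entanglement. There are real vectors $u_x,w_y$ of norm at most $2^c$ with $p(x,y)=\langle u_x,w_y\rangle$.
\end{fact}

\noindent{\bf Matrices as Modules:} Write $\F=\F_q$ and $M_n=M_n(\F)$. We identify a square matrix with the $\F[t]$-module on which $t$ acts by that matrix, so similarity is isomorphism. Let $\hom(N,M)$ be the \emph{number} of homomorphisms from $N$ to $M$, that is, of matrices $X$ with $MX=XN$. Let $\nu(M)$ be the number of invariant factors of $M$, which is its least number of generators. Let
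\[ r(M)=\min_{\lambda\in\F}\rk(M-\lambda I). \]

\begin{fact}\label{fact:mod}
\begin{enumerate}[label=(\alph*)]
\item $\hom$ is symmetric and multiplicative over direct sums, and $\hom(N,M)\le q^{\nu(N)\dim M}$.
\item $M$ has a cyclic direct summand of dimension $d(M)$. Every eigenspace has dimension at most $\nu(M)\le\dim M-d(M)+1$. In particular $d(M)\le r(M)+1$.
\item $\dim M-\nu(M)\ge r(M)/2$.
\item For $m\ge3$ there is a simple module of dimension $m$ with any prescribed trace, and one with any prescribed nonzero determinant.
\end{enumerate}
\end{fact}
\begin{proof}
Parts (a) and (b) follow from the rational canonical form. For (c), $\nu(M)$ is the maximum of $\dim\ker\pi(M)/\deg\pi$ over irreducible $\pi$. It equals $\dim M-r(M)$ if a linear $\pi$ attains the maximum, and is at most $(\dim M)/2$ otherwise. For (d), at least $q^{m-1}$ elements of $\F_{q^m}$ have the prescribed trace or norm, while fewer than $q^{\lfloor m/2\rfloor+1}\le q^{m-1}$ lie in proper subfields. Let $t$ act on $\F_{q^m}$ as one of the remaining elements.
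\end{proof}

We also use three standard counts. First, $|\GL_n|\ge q^{n^2}/4$. Second, at most $q^{j(m+m')}$ matrices of size $m\times m'$ have rank at most $j$. Third, for $m\le m'$ a uniform $m\times m'$ matrix has rank below $m/2$ with probability at most $4q^{-m^2/4}$.

\medskip\noindent{\bf Fourier Analysis:} Fix a nontrivial additive character $\psi$ of $\F$. The characters of $M_n$ are $z\mapsto\psi(\tr\xi z)$ for $\xi\in M_n$. Their averages over a similarity class are
\[ \Psi(M,\xi)=\E_{g\in\GL_n}\,\psi(\tr \xi gMg^{-1}). \]
This is symmetric in $M$ and $\xi$ and depends only on their classes. Its modulus does not change when a scalar matrix is added to either. Appendix~\ref{app:decay} proves the following estimate.

\begin{lemma}\label{lem:decay}
There are constants $\gamma\in(0,1)$ and $r_0$ such that $|\Psi(M,\xi)|\le q^{-\gamma\,r(M)\,r(\xi)}$ whenever $r(M)\ge r_0$.
\end{lemma}

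\section{Reduction from Two Players to Many}\label{sec:multi}

We include the known symmetrization argument in the form that we need.

\begin{lemma}\label{lem:sym}
Let $G$ be a finite group and $f$ a possibly partial function on $G$ that is constant on conjugacy classes. If the task is to evaluate $f$ on the product of the inputs, then $\R(f)=O(\R^s(f)/s+1)$.
\end{lemma}
\begin{proof}
Take an $s$-player protocol with error $1/6$ and cost $C=O(\R^s(f))$. On input $(x,y)$, Alice and Bob publicly choose uniform $j\in\{1,\dots,s\}$ and $g,g'\in G$. Bob acts as Player $j$ with $x_j=g'yg^{-1}$. Alice acts as the coordinator and all other players, whose inputs she samples uniformly subject to
\[ x_{j+1}\cdots x_sx_1\cdots x_{j-1}=gxg'^{-1}. \]
Cyclic rotations of a product are conjugate. So, whatever $j$ is, $(x_1,\dots,x_s)$ is uniform among the tuples whose product is conjugate to $xy$. The expected communication with Player $j$ is therefore at most $C/s$. Stopping after $6C/s$ bits adds at most $1/6$ to the error.
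\end{proof}

The lemma applies to every function on the abelian group $(M_n,+)$, and to $\Spec_\phi$ on $\GL_n$.

\section{Low-Degree Similarity Invariants}\label{sec:flat}

\begin{definition}
A function on $M_n$ has \emph{degree at most $k$} if it is a linear combination of functions that each depend only on the restriction of $z$ to one subspace of dimension at most $k$. A \emph{class polynomial of degree $k$} is a function
\[ F(M)=\sum_{\dim N\le k}\beta_N\hom(N,M) \]
on modules of all dimensions, where $N$ runs over isomorphism types and $\beta_N\in\mathbb C$. Its \emph{constant term} $\beta_0$ is the coefficient of the zero module.
\end{definition}

\begin{lemma}\label{lem:avg}
If $P$ has degree at most $k$, then $M\mapsto\E_gP(gMg^{-1})$ agrees on $M_n$ with a class polynomial of degree $k$. In particular, a sum $\sum_{r(\xi)\le k}\alpha_\xi\Psi(M,\xi)$ agrees with a class polynomial of degree $k$ on the matrices $M\in M_n$ of any fixed trace.
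\end{lemma}
\begin{proof}
By linearity, let $P$ be the indicator of $z|_U=\tau$, where $\dim U\le k$ and $\tau:U\to\F^n$ is linear. Put $W=U+\tau(U)$. The restriction of $g^{-1}$ to $W$ is a uniform injection. So the average is proportional to the number of linear injections $\iota:W\to\F^n$ with $M\iota(u)=\iota(\tau u)$ for all $u\in U$.

By M\"obius inversion over subspaces $K\subseteq W$, this number is a fixed linear combination of the numbers of all solutions $\iota$ that vanish on $K$. These solutions are the homomorphisms into $M$ from
\[ L_K=\bigl(\F[t]\otimes W/K\bigr)\big/\langle\, t\otimes u-1\otimes\tau u : u\in U\,\rangle. \]
This module has a presentation matrix with at most $k$ columns and entries of degree at most one, so all its minors have degree at most $k$. By the Smith normal form, $L_K\cong\F[t]^e\oplus N$ with $\dim N\le k$. The number of solutions is $q^{ne}\hom(N,M)$.

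For the last statement, write $\xi=\lambda I+\xi_0$ with $\rk\xi_0\le k$. Then $\Psi(M,\xi)=\psi(\lambda\tr M)\Psi(M,\xi_0)$, and $\tr\xi_0z$ depends only on the restriction of $z$ to the image of $\xi_0$.
\end{proof}

Next we show that the terms of a class polynomial cannot cancel much. It is essential that the exponent below is linear in $k$, although $\hom(N,U)$ can be as large as $q^{k^2}$.

\begin{lemma}\label{lem:coeff}
Let $F$ be a class polynomial of degree $k$ with $|F(U)|\le1$ for all $U$ of dimension at most $k$. Then $\sum_N|\beta_N|\le q^{7k}$. If only invertible $N$ occur in $F$, it suffices to assume the bound for invertible $U$.
\end{lemma}
\begin{proof}
Let $\mu$ be the M\"obius function of the lattice of submodules, and let $\sur(N,U)$ count surjective homomorphisms. Sorting homomorphisms by their image gives
\[ F(M)=\sum_{U\subseteq M}\sigma(U),\qquad \sigma(U)=\sum_N\beta_N\sur(N,U). \]
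Thus $\sigma$ vanishes above dimension $k$, and $\sigma(N)=\sum_{U\subseteq N}\mu(U,N)F(U)$. The matrix $\sur$ is triangular with positive diagonal, so $F$ determines its coefficients uniquely.

The number of injections $N\to M$ is $\sum_{K\subseteq N}\mu(0,K)\hom(N/K,M)$. Hence
\[ F(M)=\sum_{\dim N\le k}\frac{\sigma(N)}{|\Aut N|}\sum_{K\subseteq N}\mu(0,K)\hom(N/K,M). \]
Put $w(N)=\sum_K|\mu(0,K)|$. A matrix is similar to its transpose, so the lattice is self-dual and $w(N)$ also equals $\sum_U|\mu(U,N)|$. Therefore $|\sigma(N)|\le w(N)$, and by uniqueness of the coefficients,
\begin{equation}\label{eq:l1}
\sum_N|\beta_N|\le\sum_{\dim N\le k}\frac{w(N)^2}{|\Aut N|}.
\end{equation}

Both $w$ and $|\Aut|$ are multiplicative over primary components. Let $N$ be $\pi$-primary with $\nu$ blocks, and let $Q=q^{\deg\pi}$. Then $\mu(0,K)=0$ unless $K$ lies in $\ker\pi(N)\cong\F_Q^\nu$, and $|\mu(0,K)|=Q^{e(e-1)/2}$ if $K$ is an $e$-dimensional $\F_Q$-subspace of it. The $q$-binomial theorem gives
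\[ w(N)=\prod_{i=0}^{\nu-1}(1+Q^i)\le5\,Q^{\nu(\nu-1)/2}. \]
If $N$ has $m_i$ blocks $\F[t]/(\pi^i)$, then by \cite[II.(1.6)]{Mac95},
\[ |\Aut N|=Q^{\sum_i(m_i+m_{i+1}+\cdots)^2}\prod_i\prod_{j=1}^{m_i}(1-Q^{-j})\ \ge\ Q^{\nu^2}2^{-\nu}\ \ge\ Q^{\nu(\nu-1)}. \]
So each primary component contributes a factor of at most $25$, and each term of \eqref{eq:l1} is at most $25^k$.

In dimension $m\ge1$ there are at most $2^{m-1}$ choices for the degrees of the invariant factors, and then at most $q^m$ choices for the factors. So \eqref{eq:l1} has at most $(2q)^k$ terms, and $(50q)^k\le q^{7k}$. Submodules and quotients of invertible modules are invertible, so the proof also works within that family.
\end{proof}

The following lemma is the source of all our lower bounds.

\begin{lemma}[Flatness]\label{lem:flat}
Let $k\ge1$ and $A=A'\oplus Z$, where $Z$ is cyclic of dimension $D\ge25k$. Let $F$ be a class polynomial of degree $k$. Suppose that $|F(A'\oplus Y)|\le2$ for every $Y$ with
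\[ \dim Y=D,\qquad d(Y)\ge D-20k,\qquad \tr Y=\tr Z. \]
Then $|F(A)-\beta_0|\le q^{-6k}$. If $A$ and all $N$ occurring in $F$ are invertible, the condition $\tr Y=\tr Z$ may be replaced by $\det Y=\det Z$.
\end{lemma}
\begin{proof}
Fix a monic irreducible $\pi$ of degree at most $k$. Let $Y_\pi$ be the direct sum of $\lceil17k/\deg\pi\rceil$ copies of $\F[t]/(\pi)$, so that $17k\le\dim Y_\pi<18k$.

Let $U$ be any module of dimension at most $k$. By Fact~\ref{fact:mod}(d) there is a simple module $J$ of dimension $D-\dim Y_\pi-\dim U>6k$ such that $Y=Y_\pi\oplus U\oplus J$ has the trace of $Z$. Also $d(Y)\ge\dim J\ge D-20k$. As $J$ is simple and large, $\hom(N,J)=1$ whenever $\dim N\le k$. Hence
\[ \Bigl|\sum_N\beta_N\hom(N,A')\hom(N,Y_\pi)\cdot\hom(N,U)\Bigr|=|F(A'\oplus Y)|\le2. \]
The sum is a class polynomial in $U$, so Lemma~\ref{lem:coeff} yields
\[ \sum_N|\beta_N|\hom(N,A')\hom(N,Y_\pi)\le2q^{7k}. \]
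If $\pi$ divides $\chi_N$, then $\hom(N,Y_\pi)\ge q^{17k}$. On the other hand $\hom(N,Z)\le q^k$, because $Z$ is cyclic. Therefore
\[ \sum_{N:\ \pi\mid\chi_N}|\beta_N|\hom(N,A)\le2q^{7k+k-17k}=2q^{-9k}. \]
Every $N\ne0$ is counted for at least one of the at most $2q^k$ polynomials $\pi$. So $|F(A)-\beta_0|\le4q^{-8k}\le q^{-6k}$. In the invertible case, use only $\pi\ne t$ and invertible $U$, and choose $J$ with the required determinant.
\end{proof}

\section{The $\Spec$ Problem}\label{sec:spec}

We prove Theorem~\ref{thm:main}. Throughout, $n$ is large, $\epsilon$ is a small constant, the protocol has cost $c\le\epsilon n^2\log q$, and
\[ k=\lfloor\gamma n/10^5\rfloor,\qquad \mathcal D=\{M\in M_n: d(M)\ge n-20k\}. \]
Each $M\in\mathcal D$ is the sum of a cyclic module and a module of dimension at most $20k$. By Fact~\ref{fact:mod}(a),
\begin{equation}\label{eq:cent}
\hom(M,M)\le q^{2n+400k^2}.
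\end{equation}
For cyclic $A$ we apply Lemma~\ref{lem:flat} with $A'=0$. It then requires a bound on $F$ only at matrices in $\mathcal D$ with the same trace, or determinant, as $A$.

\subsection{The Concatenation and Additive Models}

Players who hold rows of $z$ can use a public random matrix to obtain uniform additive shares of $z$. So it suffices to treat the concatenation model.

Split the coordinates as $\F^n=V_0\oplus V_1\oplus V_2$, with dimensions $n_0=\lfloor n/3\rfloor$, $n_2=\lfloor n/6\rfloor$ and $n_1\ge n/2$. Write $z_{ij}:V_j\to V_i$ for the blocks of $z$. Alice's input is $x=(z_{00},z_{01},z_{02})$. Take $u_x,w_y$ from Fact~\ref{fact:factor}, and reset $u_x$ to zero whenever $z_{01}$ is not onto. Let $a(M)\in[0,1]$ be the average of the modified $\langle u_x,w_y\rangle$ over the class of $M$.

For cyclic $A$ this changes little. If $z_{01}$ is not onto, then $\varphi z$ vanishes on $V_1$ for some nonzero row vector $\varphi$ supported on $V_0$. Fix $\varphi$ and let $z=gAg^{-1}$. Then $\varphi'=\varphi g$ is a uniform nonzero row vector, and $g^{-1}V_1$ is a uniform $n_1$-dimensional subspace of $\ker\varphi'$. The probability that $\varphi'$ is a left eigenvector of $A$ is at most $q^{2-n}$. If it is not one, $\varphi'A$ vanishes on $g^{-1}V_1$ with probability at most $q^{-n_1}$. A union bound over $\varphi$ gives
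\begin{equation}\label{eq:modify}
|a(A)-\acc(A)|\le2q^{-n/6}.
\end{equation}

\begin{lemma}\label{lem:rows}
For each $\theta\in\F$ there is a class polynomial $F$ of degree $k$ with $|a(M)-F(M)|\le q^{-n}$ for all $M\in\mathcal D$ of trace $\theta$.
\end{lemma}
\begin{proof}
All $L^2$ norms refer to uniform probability measures. Let $\Delta_M$ be the density of the uniform distribution on the class of $M$. By Parseval's identity and \eqref{eq:cent},
\begin{equation}\label{eq:hs}
\sum_\xi|\Psi(M,\xi)|^2=\|\Delta_M\|_2^2=\frac{q^{n^2}|\Aut M|}{|\GL_n|}\le4q^{2n+400k^2}.
\end{equation}
Put $k'=\gamma k/50$. For fixed $z_{00}$ and $z_{01}$, expand $u_x$ in the characters $\psi(\tr\eta z_{02})$. Write $u=u^{\rm lo}+u^{\rm hi}$, where $u^{\rm lo}$ collects the terms with $\rk\eta\le k'$. Both parts have $L^2$ norm at most $2^c$, and both vanish unless $z_{01}$ is onto.

\emph{The high part.} Let $T$ be the operator $(Tf)(y)=\E_x\,\Delta_M(x,y)f(x)$. Its Hilbert--Schmidt norm is $\|\Delta_M\|_2$. Conjugation by $\GL(V_1\oplus V_2)$ acts on Alice's rows and on Bob's rows separately and preserves $\Delta_M$, so it commutes with $T$. The elements $I+X$ with $X:V_2\to V_1$ form an abelian subgroup. Under it, the functions of $x$ split orthogonally into the spaces
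\[ E_\omega=\{f: f(z_{00},z_{01},z_{02}+z_{01}X)=\psi(\tr\omega X)f(z_{00},z_{01},z_{02})\text{ for all }X\}, \]
indexed by $\omega:V_1\to V_2$. The operator $T^*T$ preserves each $E_\omega$. The group $\GL(V_1)\times\GL(V_2)$ permutes transitively the $E_\omega$ with $\omega$ of a given rank, so $T$ has the same norm on all of them. If that rank exceeds $k'$, there are at least $q^{k'n/2}/4$ of them. Comparing with the Hilbert--Schmidt norm, $T$ has norm at most $2q^{-k'n/4}\|\Delta_M\|_2$ on $\bigoplus_{\rk\omega>k'}E_\omega$.

The function $\psi(\tr\eta z_{02})$, restricted to one value of $(z_{00},z_{01})$, lies in $E_{\eta z_{01}}$. When $z_{01}$ is onto, $\rk\eta z_{01}=\rk\eta$. So every coordinate of $u^{\rm hi}$ lies in the direct sum above. By Cauchy--Schwarz, $u^{\rm hi}$ contributes to $a(M)$ at most
\begin{equation}\label{eq:hi}
2\cdot4^c\,q^{-\gamma kn/200}\,\|\Delta_M\|_2 .
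\end{equation}

\emph{The low part.} The function $z\mapsto\langle u^{\rm lo}_x,w_y\rangle$ has $L^2$ norm at most $4^c$. Its Fourier coefficients $\alpha_\xi$ are supported on $\Lambda=\{\xi:\rk\xi_{20}\le k'\}$. It contributes $\sum_{\xi\in\Lambda}\alpha_\xi\Psi(M,\xi)$ to $a(M)$. By Lemma~\ref{lem:avg}, the terms with $r(\xi)\le k$ give a class polynomial $F$ on matrices of trace $\theta$.

Suppose $r(\xi)>k$. We show that $\Lambda$ contains a tiny fraction of the class of $\xi$. Let $\zeta$ be uniform among the matrices supported on block $(0,2)$. Since $\zeta^2=0$, we have $r(\zeta)=\rk\zeta$. By Fourier inversion and Lemma~\ref{lem:decay}, block $(2,0)$ of a random conjugate of $\xi$ takes any given value with probability at most
\[ \E_\zeta|\Psi(\zeta,\xi)|\le q^{-\gamma kn_2/2}+4q^{-n_2^2/4}. \]
At most $q^{k'n}$ values have rank at most $k'$, and $n_2\ge n/7$. So the fraction is at most $5q^{-\gamma kn/20}$. Since $|\Psi(M,\cdot)|$ is constant on classes, Cauchy--Schwarz and \eqref{eq:hs} give
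\begin{equation}\label{eq:lo}
\Bigl|\sum_{\xi\in\Lambda,\ r(\xi)>k}\alpha_\xi\Psi(M,\xi)\Bigr|\le3\cdot4^c\,q^{-\gamma kn/40}\,\|\Delta_M\|_2 .
\end{equation}

By \eqref{eq:hs}--\eqref{eq:lo}, $|a(M)-F(M)|\le10\,q^{2\epsilon n^2+n+200k^2-\gamma kn/200}$. As $200k^2\le\gamma kn/500$, this is at most $q^{-n}$ for small $\epsilon$ and large $n$.
\end{proof}

Take $\theta=\tr A=\tr B$. Then $|F|\le2$ on the matrices of trace $\theta$ in $\mathcal D$. By Lemma~\ref{lem:flat}, $F(A)$ and $F(B)$ are both within $q^{-6k}$ of $\beta_0$. With \eqref{eq:modify},
\[ |\acc(A)-\acc(B)|\le2q^{-6k}+2q^{-n}+4q^{-n/6}\le q^{-\epsilon n}. \]

\subsection{The Product Model}

The \emph{level} of an irreducible character of $\GL_n$ is the least $j$ such that, after multiplication by some linear character, it occurs in the permutation representation on $j$-tuples of vectors.

\begin{fact}[{\cite[Section 1]{GLT20}}]\label{fact:glt}
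An irreducible character of level $j$ has degree at least $q^{j(n-j)}$. If $j\ge n/2$, its degree exceeds $q^{n^2/4-2}$.
\end{fact}

We have $\acc(M)=\E_{x,g}\langle u_x,w_{x^{-1}gMg^{-1}}\rangle$. Averaging right translations over the class of $M$ acts as the scalar $\vartheta(M)/\vartheta(1)$ on the isotypic component of an irreducible character $\vartheta$. Decompose $x\mapsto u_{x^{-1}}$ and $y\mapsto w_y$ into these orthogonal components. Cauchy--Schwarz gives
\[ \acc(M)=\sum_\vartheta\alpha_\vartheta\frac{\vartheta(M)}{\vartheta(1)},\qquad\sum_\vartheta|\alpha_\vartheta|\le4^c. \]
For invertible $M\in\mathcal D$, orthogonality of characters and \eqref{eq:cent} give $|\vartheta(M)|\le|\Aut M|^{1/2}\le q^{n+200k^2}$. By Fact~\ref{fact:glt}, a character of level above $k$ has degree at least $q^{kn/2}$. All such characters together contribute at most $4^cq^{n+200k^2-kn/2}\le q^{-n}$.

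A character of level at most $k$ is a function of the determinant times a linear combination of matrix entries of the permutation representation on $k$-tuples. These entries have degree at most $k$. By Lemma~\ref{lem:avg}, the remaining terms therefore agree with a class polynomial $F$ of degree $k$ on matrices of determinant $\det A$. For invertible $M$, deleting the nilpotent summand of $N$ does not change $\hom(N,M)$, so we may assume that only invertible $N$ occur in $F$. The last part of Lemma~\ref{lem:flat} now gives $|\acc(A)-\acc(B)|\le2q^{-6k}+2q^{-n}$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{The $\Class$ Problem}\label{sec:class}

Fix a protocol of cost $c$ in the additive model, and define $K$ by $q^K=4^c$. The function $P(z)=\E_x\,p(x,z-x)\in[0,1]$ is a convolution of the vector-valued functions in Fact~\ref{fact:factor}. By Parseval's identity and Cauchy--Schwarz,
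\begin{equation}\label{eq:add}
P(z)=\sum_\xi\alpha_\xi\psi(\tr\xi z),\qquad\sum_\xi|\alpha_\xi|\le q^K,\qquad\acc(M)=\sum_\xi\alpha_\xi\Psi(M,\xi).
\end{equation}
We compare two classes in two situations and then chain the comparisons.

\subsection{Matrices Far from Scalars}

\begin{lemma}\label{lem:far}
Let $\tr A=\tr B$, $R=\min\{r(A),r(B)\}$ and $d=\min\{d(A),d(B)\}$. If $R$ is sufficiently large and $K\le\gamma Rd/200$, then $|\acc(A)-\acc(B)|\le1/16$.
\end{lemma}
\begin{proof}
Put $k=\lfloor d/50\rfloor$, so that $K\le\gamma R(k+1)/4$. On matrices of trace $\tr A$, the terms of \eqref{eq:add} with $r(\xi)\le k$ form a class polynomial $F$ of degree $k$. If such a matrix $M$ has $r(M)\ge R/2$, Lemma~\ref{lem:decay} gives
\[ |\acc(M)-F(M)|\le q^{K-\gamma R(k+1)/2}\le q^{-\gamma R/4}\le1/64. \]
If $k=0$, then $F$ is constant and we are done. Otherwise write $A=A'\oplus Z$ with $Z$ cyclic of dimension $d(A)$. Each $Y$ in Lemma~\ref{lem:flat} has eigenspaces of dimension at most $20k+1$. Since $R\ge d-1\ge50k-1$, we get $r(A'\oplus Y)\ge R-20k-1\ge R/2$. So $|F(A'\oplus Y)|\le2$, and that lemma gives $|F(A)-\beta_0|\le1/64$. The same holds for $B$.
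\end{proof}

\subsection{Matrices Close to a Scalar}

\begin{lemma}\label{lem:near}
Let $\tr A=\tr B$ and $d=\min\{d(A),d(B)\}$. Suppose that $A-\lambda I$ and $B-\lambda I$ have the same rank $r$, where $1\le r\le n/8$. If $n$ is sufficiently large and $K\le nd/200$, then $|\acc(A)-\acc(B)|\le1/16$.
\end{lemma}
\begin{proof}
Alice can add $\lambda I$ to her input, so assume $\lambda=0$. For uniform $U\in\F^{n\times r}$ and $V\in\F^{r\times n}$, define a class function of $S\in M_r$ by
\[ a(S)=q^{r^2}\,\E_{U,V}\bigl[P(UV)\,\mathbf 1_{\{VU=S\}}\bigr]. \]
Expanding the indicator in characters and averaging over $V$ gives
\begin{equation}\label{eq:S}
a(S)=\sum_{T\in M_r}\psi(-\tr TS)\sum_\xi\alpha_\xi\Pr_U[\xi U+UT=0].
\end{equation}
The same computation with $P=1$ shows that
\begin{equation}\label{eq:mass}
\bigl|q^{r^2}\Pr[VU=S]-1\bigr|\le\sum_{T\ne0}q^{-n\rk T}\le\sum_{j\ge1}q^{(2r-n)j}\le2q^{-n/2}.
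\end{equation}
In particular $0\le a(S)\le1+2q^{-n/2}$ for every $S$.

Write $A=U_AV_A$ with inner dimension $r$, and put $S_A=V_AU_A$. Then $\tr S_A=\tr A$. Also $d(S_A)\ge d(A)-1$, because $Af(A)=U_Af(S_A)V_A$ for every polynomial $f$. We claim that
\begin{equation}\label{eq:SA}
|a(S_A)-\acc(A)|=O(q^{-n/2}).
\end{equation}
If $U$ and $V$ have rank $r$, then $VU$ is the restriction of $UV$ to its image. The two have the same invertible part, and $\rk(UV)^{i+1}=\rk(VU)^i$ for $i\ge0$. So $VU$ determines the class of $UV$. Conditioned on both ranks being $r$ and on $VU=S_A$, the matrix $UV$ is thus uniform in the class of $A$. For each $U$ of rank $r$ we have $\Pr_V[VU=S_A]=q^{-r^2}$, and $U$ has rank $r$ with probability at least $1-q^{r-n}$. By \eqref{eq:mass}, $q^{r^2}\Pr[VU=S_A,\ \rk U<r]\le3q^{-n/2}$. The same holds for $V$, which proves \eqref{eq:SA}. Define $S_B$ in the same way.

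Now put $k=\lfloor(d-1)/25\rfloor$, so that $K\le n(k+1)/8$. By Fact~\ref{fact:mod}(a) and (c),
\[ \Pr_U[\xi U+UT=0]=q^{-nr}\hom(-T,\xi)\le q^{-n(r-\nu(T))}\le q^{-n\,r(T)/2}. \]
At most $q^{1+2rj}$ matrices $T$ have $r(T)=j$. So the terms of \eqref{eq:S} with $r(T)>k$ have total modulus at most
\[ \sum_{j>k}q^{K+1+2rj-nj/2}\le2q^{K+1-n(k+1)/4}\le2q^{1-n/8}. \]
Average \eqref{eq:S} over the conjugates of $S$ and apply Lemma~\ref{lem:avg} in dimension $r$. We obtain a class polynomial $F$ of degree $k$ that is within $2q^{1-n/8}$ of $a$ on all $S$ of trace $\tr A$. Hence $|F|\le2$ there. By Lemma~\ref{lem:flat}, or trivially if $k=0$, both $F(S_A)$ and $F(S_B)$ are within $1/64$ of $\beta_0$. The lemma follows from \eqref{eq:SA}.
\end{proof}

\subsection{General Matrices}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $h=h(A,B)$ be large. Then $n$ and $\rho$ are large as well, and $d\ge2$. We show that for a small constant $\epsilon'>0$,
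\begin{equation}\label{eq:quarter}
K\le\epsilon'h\quad\Longrightarrow\quad|\acc(A)-\acc(B)|\le1/4.
\end{equation}
This gives the lower bound, since a correct protocol has a gap of at least $1/3$.

If $A-\lambda I$ and $B-\lambda I$ have equal rank at most $n/8$ for some $\lambda$, apply Lemma~\ref{lem:near}. Otherwise, let $C$ be a cyclic matrix with the same trace as $A$ and $B$. By symmetry it suffices to show $|\acc(A)-\acc(C)|\le1/8$. If $r(A)>n/8$, this follows from Lemma~\ref{lem:far}, because $K\le\epsilon'nd$.

So suppose that $r=\rk(A-\lambda I)\le n/8$ for some $\lambda$. The rank of $B-\lambda I$ is different, so $r\ge\rho$. Choose a cyclic $S\in M_r$ with the trace of $A-\lambda I$, and put
\[ A^*=\lambda I+\begin{pmatrix}S&I_r&0\\0&0&0\end{pmatrix}\in M_n. \]
Then $\tr A^*=\tr A$ and $r(A^*)=\rk(A^*-\lambda I)=r$. Moreover $d(A^*)\ge r\ge d(A)-1\ge d/2$. Lemma~\ref{lem:near} applies to the pair $A,A^*$, since $K\le\epsilon'nd$. Lemma~\ref{lem:far} applies to the pair $A^*,C$, since $K\le\epsilon'r^2$. Each comparison loses $1/16$, which proves \eqref{eq:quarter}.

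For the upper bound there are three protocols. If $\rho$ is finite and attained at $\lambda$, the players compute $L(z-\lambda I)L'$ for public uniform $L\in\F^{(\rho+5)\times n}$ and $L'\in\F^{n\times(\rho+5)}$, as in \cite{CW09,SS24}. Its rank never exceeds that of $z-\lambda I$. If the latter exceeds $\rho$, then so does the former with probability at least $7/8$. The cost is $O(\rho^2\log q)$.

If the minimal polynomials differ, say $d(A)=d$, then the minimal polynomial $f$ of $A$ has $f(B)\ne0$. The players compute $f(z)v$ for two random vectors $v$. This errs with probability at most $1/4$ and costs $O(nd\log q)$. Finally, if $d=\Omega(n)$, Alice can send her matrix within the same bound.
\end{proof}

\subsection{Linear Systems and Many Players}

\begin{proof}[Proof of Theorem~\ref{thm:solve}]
Let $d=d(A)$. On the class of $A$, the inverse of $z$ is a fixed polynomial in $z$ of degree $d-1$. This gives the upper bound.

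For the lower bound, write $A=A'\oplus Z$ with $Z$ cyclic of dimension $d$, and let $\lambda$ attain $r(A)$. Let
\[ B=A'\oplus0_2\oplus\F[t]/(f), \]
where $0_2$ is the $2\times2$ zero matrix and $f$ is monic of degree $d-2$, chosen so that $f(\lambda)=0$ and $\tr B=\tr A$. If $\lambda$ is an eigenvalue of $A$, then $\lambda\ne0$ and $\rk(A-\lambda I)=\rk(B-\lambda I)$. For any other scalar $\lambda'$, and for every $\lambda'$ if $A$ has no eigenvalue in $\F$, we have $\rk(A-\lambda'I)\ge n/2$ and $\rk(B-\lambda'I)\ge n/2-3$. Also $d(B)\ge d-2$. So $h(A,B)=\Omega(nd)$.

Given a protocol for $\Solve_{A,b}$, the players conjugate their inputs by a public random $g$ and run it. They then check with $O(n\log q)$ further bits whether the output $v$ satisfies $gzg^{-1}v=b$, and accept if it does. Then $\acc(A)\ge2/3$. But $\acc(B)\le1/4$, because the image of $gzg^{-1}$ is then a random subspace of codimension at least two. By \eqref{eq:quarter} the total cost is $\Omega(nd\log q)$. For large $d$, the check is a negligible part of it.
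\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The lower bounds follow from the two-player bounds and Lemma~\ref{lem:sym}. In each of the upper bounds, the coordinator collects from every player a trace, a determinant, a sketch, a sequence of matrix-vector products, or the whole input. This multiplies the two-player cost by $O(s)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CHL21} A.~M. Childs, S.-H. Hung and T.~Li. Quantum query complexity with matrix-vector products. In \emph{ICALP}, 2021.
\bibitem{CS95} J.~I. Chu and G.~Schnitger. Communication complexity of matrix computation over finite fields. \emph{Math. Systems Theory} 28, 1995.
\bibitem{CW09} K.~L. Clarkson and D.~P. Woodruff. Numerical linear algebra in the streaming model. In \emph{STOC}, 2009.
\bibitem{Gad18} N.~Gadish. Dimension-independent statistics of $Gl_n(F_q)$ via character polynomials. arXiv:1803.04155.
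\bibitem{Gow08} W.~T. Gowers. Quasirandom groups. \emph{Combin. Probab. Comput.} 17, 2008.
\bibitem{GLT20} R.~M. Guralnick, M.~Larsen and P.~H. Tiep. Character levels and character bounds. \emph{Forum Math. Pi} 8, 2020. arXiv:1708.03844.
\bibitem{HP20} L.~Hanany and D.~Puder. Word measures on symmetric groups. arXiv:2009.00897.
\bibitem{KNP05} P.~Koiran, V.~Nesme and N.~Portier. A quantum lower bound for the query complexity of Simon's problem. In \emph{ICALP}, 2005.
\bibitem{LSWW14} Y.~Li, X.~Sun, C.~Wang and D.~P. Woodruff. On the communication complexity of linear algebraic problems in the message passing model. In \emph{DISC}, 2014. arXiv:1407.4755.
\bibitem{LS09} N.~Linial and A.~Shraibman. Lower bounds in communication complexity based on factorization norms. \emph{Random Structures Algorithms} 34, 2009.
\bibitem{Lov67} L.~Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.} 18, 1967.
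\bibitem{Mac95} I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Second edition, Oxford, 1995.
\bibitem{PVZ12} J.~M. Phillips, E.~Verbin and Q.~Zhang. Lower bounds for number-in-hand multiparty communication complexity, made easy. In \emph{SODA}, 2012.
\bibitem{Raz03} A.~A. Razborov. Quantum communication complexity of symmetric predicates. \emph{Izv. Math.} 67, 2003.
\bibitem{SS24} A.~A. Sherstov and A.~A. Storozhenko. The communication complexity of approximating matrix rank. In \emph{FOCS}, 2024. arXiv:2410.20094.
\bibitem{SW12} X.~Sun and C.~Wang. Randomized communication complexity for linear algebra problems over finite fields. In \emph{STACS}, 2012.
\bibitem{Wan26} C.~Wang. Communication complexity of integer matrix singularity. arXiv:2610.33521.
\bibitem{Wie86} D.~H. Wiedemann. Solving sparse linear equations over finite fields. \emph{IEEE Trans. Inform. Theory} 32, 1986.
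\bibitem{Yao79} A.~C.-C. Yao. Some complexity questions related to distributive computing. In \emph{STOC}, 1979.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:decay}}\label{app:decay}

We use the Fourier transform of the invertible matrices, which is the witness of \cite{SW12,LSWW14}. If $\zeta\in M_m$ has rank $i$, then
\begin{equation}\label{eq:gl}
\bigl|\E_{T\in\GL_m}\psi(\tr\zeta T)\bigr|=\prod_{l=0}^{i-1}\frac1{q^{m-l}-1}\le q^{-i(m-i)}.
\end{equation}
To see this for all $q$, write the indicator of $\GL_m$ as $\sum_W\mu(0,W)\mathbf 1_{\{TW=0\}}$, summed over subspaces $W$. Its Fourier coefficient at $\zeta$ is $\sum_{W\supseteq\operatorname{im}\zeta}\mu(0,W)q^{-m\dim W}$. By the $q$-binomial theorem this equals $(-1)^iq^{i(i-1)/2-mi}\prod_{l=i}^{m-1}(1-q^{l-m})$. Divide by the value at $\zeta=0$.

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
By symmetry we may assume that $j=r(\xi)$ is at most $r=r(M)$, and that $r\ge r_0$. After adding a scalar matrix, $\rk\xi=j$. The case $j=0$ is trivial.

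\emph{Case 1: $1\le j\le n/4$.} We prove that
\begin{equation}\label{eq:case1}
|\Psi(M,\xi)|\le5q^{-rj/64}\qquad\text{whenever } r\ge72.
\end{equation}
Fix $M$, let $\xi'$ be a random conjugate of $\xi$, and condition on its image $V$, a uniform subspace of dimension $j$. Work in a basis that extends a basis of $V$. The conditional law of $\xi'$ is invariant under conjugation by the invertible matrices $g$ that fix $V$ pointwise, and
\[ \xi'=\begin{pmatrix}G&H\\0&0\end{pmatrix},\qquad g=\begin{pmatrix}I&X\\0&T\end{pmatrix},\qquad \tr(g^{-1}\xi'gM)=\tr(GM_{11})+\tr\bigl(M_{21}(GX+HT)\bigr). \]
Put $i=\rk M_{21}=\dim(V+MV)-j$. The average of the character over $X$ vanishes unless $M_{21}G=0$. In that case $\rk M_{21}H=i$, because $(G\ H)$ has rank $j$. By \eqref{eq:gl}, the average over $T$ then has modulus at most $q^{-i(n-j-i)}\le q^{-in/2}$. Therefore
\[ |\Psi(M,\xi)|\le q^{-jn/16}+\Pr_V[i\le j/8]. \]

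Generate $V$ by independent uniform vectors $v_1,\dots,v_j$. Conditioning on their linear independence costs a factor of at most $4$. With $\ell=\lceil j/4\rceil$, consider the list
\[ v_1,Mv_1,\ \dots,\ v_\ell,Mv_\ell,\ v_{\ell+1},\ \dots,\ v_j. \]
Call an index $l$ \emph{bad} if an entry with that index lies in the span of the entries before it. If $i\le j/8$, at least $\ell-i\ge j/8$ entries do so, and at least $j/16$ indices are bad.

Fix $v_1,\dots,v_{l-1}$, and let $W$ be the span of the entries before $v_l$. As $\dim W\le n/2$, we have $\Pr[v_l\in W]\le q^{-r/2}$. If $l\le\ell$, then $\dim W\le j/2\le r/2$. For each $\lambda$, the vector $(M-\lambda I)v_l$ is uniform on a space of dimension at least $r$. So $\Pr[Mv_l\in W+\F v_l]\le q^{1-r/2}$. Each index is thus bad with conditional probability at most $q^{2-r/2}$. For $r\ge72$,
\[ \Pr_V[i\le j/8]\le4\cdot2^j\,q^{(2-r/2)j/16}\le4q^{-rj/64}, \]
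and \eqref{eq:case1} follows.

\emph{Case 2: $j>n/4$.} Here $n\ge r_0$ is large. Put $m=\lfloor n/10\rfloor$. For a subspace $W$ of dimension at most $n/5$, a uniform $v$ has $v\in W$ or $\xi v\in W+\F v$ with probability at most $q^{-4n/5}+q^{1-n/20}<1$. So we can greedily choose a subspace $V_1$ of dimension $m$ such that $V_2=\xi V_1$ has dimension $m$ and meets $V_1$ trivially. Extend to $\F^n=V_1\oplus V_2\oplus V_3\oplus V_4$ with $\dim V_3=m$.

Let $X$ be a uniform map $V_3\to V_1$, extended by zero on the other summands. The matrices $g=I+X$ form a group. Put $\zeta=g\xi g^{-1}-\xi=(X\xi-\xi X)g^{-1}$. The block $V_3\to V_2$ of $X\xi-\xi X$ is $-\xi X$, so $\rk X\le\rk\zeta\le2m$. In particular $r(\zeta)=\rk\zeta\le n/4$. For $z$ uniform in the class of $M$, Cauchy--Schwarz and \eqref{eq:case1} give
\[ |\Psi(M,\xi)|^2\le\E_z\bigl|\E_g\,\psi(\tr g\xi g^{-1}z)\bigr|^2=\E_X\Psi(M,\zeta)\le4q^{-m^2/4}+5q^{-nm/512}. \]

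In both cases the resulting bound on $|\Psi(M,\xi)|$ is at most $q^{-\gamma rj}$ for a small constant $\gamma$ and a large constant $r_0$.
\end{proof}

\section{Streaming}\label{app:stream}

\begin{corollary}
Let $n$ be sufficiently large, and suppose that $\phi(\chi_z)$ is not determined by $\tr z$. An algorithm that solves $\Spec_\phi$ in $\ell$ passes over the rows of $z$ needs $\Omega(n^2\log q/\ell)$ bits or qubits of memory. In a stream of additive updates to the entries, the lower bounds of Theorems~\ref{thm:class} and~\ref{thm:solve}, divided by $\ell$, hold for the memory.
\end{corollary}
\begin{proof}
Alice runs the algorithm on her part of the stream and Bob on his, handing the memory back and forth. With memory $S$ this is a protocol of cost at most $2\ell S$. For a stream of rows, give Alice the first $\lfloor n/3\rfloor$ rows and apply Corollary~\ref{cor:dichotomy}. For a stream of updates, let Alice insert the entries of $x$ and Bob those of $y$.
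\end{proof}

\end{document}
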